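\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\mdim}{\overline{\dim}^{\mathrm{mod}}}
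\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The full spectrum]{The full spectrum: a complete invariant for the Hausdorff dimension of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine what must be known about two analytic sets in order to
find the Hausdorff dimension of their product. The answer is the full
spectrum, a family of dimensions between Hausdorff and packing
dimension defined by local mass exponents. Two sets have the same full
spectrum if and only if their products with every compact set have the
same Hausdorff dimension. The proof rests on an exact formula for the
dimension of a product in terms of two independent tree-indexed random
walks, one on each factor. Every dimension in the spectrum satisfies a
variational principle and is characterized by additive complements.
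This answers two questions of Liu on the packing spectrum and on
Angelini's dimensions. We also show that product measures, dual pairs
of dimensions, and countable families of Borel dimensions all fail to
determine the dimension of a product.
\end{abstract}

\maketitle

\section{Introduction}

Besicovitch and Moran~\cite{BM} showed that the Hausdorff dimensions of
two sets do not determine that of their product. By theorems of
Marstrand~\cite{Marstrand} and Tricot~\cite{Tricot},
\begin{equation}\label{eq:classical}
 \dimH E+\dimH F\le\dimH(E\times F)\le\dimH E+\dimP F,
\end{equation}
and all values permitted by these bounds occur~\cite{WWW}. Bishop and
Peres~\cite{BP} and Xiao~\cite{Xiao} proved that $\dimP E$ can be
recovered from the numbers $\dimH(E\times G)$ with $G$ compact.
Recently Liu~\cite{Liu} introduced a packing spectrum
$\dim^{\mathrm P}_\theta$, $0\le\theta\le1$, showed that it too can be
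recovered from these numbers, and refined the upper bound to
\begin{equation}\label{eq:liu}
 \dimH(E\times F)\le\dim^{\mathrm P}_\theta E+\mdim_{1-\theta}F.
\end{equation}
Here $\mdim_\eta$ is the countably stable modification of the upper
intermediate dimension $\udim_\eta$ of Falconer, Fraser and
Kempton~\cite{FFK}.

In these results products determine the invariants, but the invariants
only bound the products. We look for an invariant of a single set that
determines the Hausdorff dimension of all its products and carries no
other information. For the covering dimension of compact metric
spaces, such an invariant is provided by Bockstein's theory;
see~\cite{Dranishnikov}. We construct one for Hausdorff dimension.

Throughout, analytic sets and compact sets are nonempty subsets of
Euclidean spaces, measures are Borel probability measures, and $\log$
has base $2$.

\subsection*{The full spectrum}
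Put $r_j=2^{-j^2}$ for $j\ge0$. Let $\D_j$ be the family of half-open
dyadic cubes of side $r_j$, and let $Q_j(x)\in\D_j$ be the cube
containing $x$. A \emph{weight} is a function $p\ge0$ on these cubes
with $\sum_{Q\in\D_j}p(Q)\le1$ for every $j\ge1$. Every measure is a
weight. The \emph{profile} of $p$ at $x$ is the sequence
\[
 a^p(x)=(a^p_j(x))_{j\ge1},\qquad
 a^p_j(x)=\frac{\log p(Q_j(x))}{\log r_j}\in[0,\infty].
\]
The profile of a measure is bounded at almost every point. We give
$\ell^\infty$ the Borel structure inherited from $\R^\N$.

\begin{definition}\label{def:spectrum}
A \emph{scale functional} is a Borel map $\Phi:\ell^\infty\to\R$ with
$\Phi(0)=0$ and
\begin{equation}\label{eq:functional}
 \Phi(a)-\Phi(b)\le\limsup_{j\to\infty}(a_j-b_j)
 \qquad(a,b\in\ell^\infty).
\end{equation}
Its \emph{dual} is the scale functional $\Phi^*(a)=-\Phi(-a)$.
For an analytic set $E$, put
\[
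 \dim_\Phi E=\sup_{\supp\mu\Subset E}\ \essinf_{x\sim\mu}\Phi(a^\mu(x)),
\]
where the supremum is over measures whose support is a compact subset
of $E$. The function $\Phi\mapsto\dim_\Phi E$ is the \emph{full
spectrum} of $E$.
\end{definition}

The smallest and largest scale functionals, $\liminf$ and $\limsup$,
give $\dimH$ and $\dimP$. The two dimensions on the right of
\eqref{eq:liu} come from a dual pair of functionals. Replacing cubes
by balls does not change $\dim_\Phi$.

\begin{maintheorem}\label{thm:A}
For analytic sets $E\subset\R^m$ and $F\subset\R^n$,
\begin{equation}\label{eq:isometry}
 \sup_G\{\dimH(E\times G)-\dimH(F\times G)\}
 =\sup_\Phi\{\dim_\Phi E-\dim_\Phi F\}.
\end{equation}
Here $G$ may range either over the compact subsets of $\R^m$ or over
all analytic sets. In particular, $\dimH(E\times G)=\dimH(F\times G)$
for every compact $G$ if and only if $E$ and $F$ have the same full
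spectrum. Moreover, the full spectra of two analytic sets determine
the full spectrum of their product, and hence its Hausdorff dimension.
\end{maintheorem}

It follows that any invariant of the factors which determines the
Hausdorff dimension of products also determines the full spectrum.
When $F$ is a point, \eqref{eq:isometry} is the theorem of Bishop,
Peres and Xiao. When $E$ is a point, it is the lower bound in
\eqref{eq:classical}.

\subsection*{An exact product formula}
Attach independent random variables $U_Q$, uniform on $(0,1)$, to the
cubes $Q\in\bigcup_{j\ge1}\D_j$ of $\R^m$. Define the \emph{random
profile} of $x\in\R^m$ by
\[
 w_j(x)=\frac{\log\bigl(U_{Q_1(x)}\cdots U_{Q_j(x)}\bigr)}{\log r_j}.
\]
Define $w'(y)$ for $y\in\R^n$ in the same way from an independent
family $U'$.

\begin{maintheorem}\label{thm:B}
For analytic sets $E\subset\R^m$ and $F\subset\R^n$, almost surely
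\[
 \dimH(E\times F)
 =\sup_{x\in E,\ y\in F}\ \liminf_{j\to\infty}\,\bigl(w_j(x)+w'_j(y)\bigr).
\]
More generally, for each scale functional $\Phi$, almost surely
$\dim_\Phi(E\times F)$ is the supremum of $\Phi$ over the Minkowski
sum $w(E)+w'(F)$.
\end{maintheorem}

Thus additivity is restored when each factor is replaced by its random
set of profiles. For a single set, descriptions of Hausdorff and
packing dimension by percolation and by tree-indexed walks go back to
Hawkes~\cite{Hawkes}, Lyons~\cite{Lyons}, and Benjamini and
Peres~\cite{BenjaminiPeres}. Applied to $E\times F$, they require an
independent variable for every cube of $\R^{m+n}$, so they do not
separate the factors. In Theorem~\ref{thm:B} the variables are
attached to the factors alone. We show that these variables still
suffice to sample a point from any measure on the product. The
sampling uses the exponential race, a device familiar in information
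theory~\cite{LiElGamal}.

\subsection*{Variational principles and additive complements}
For $E\subset\R^n$, let $\mathcal C(E)$ be the family of compact sets
$B\subset\R^n$ such that $E+B$ has nonempty interior. Write
$\dim^{\mathrm{AP}}_\eta$ for Angelini's packing intermediate
dimension~\cite{Angelini}.

\begin{maintheorem}\label{thm:C}
For every analytic $E\subset\R^n$ and every scale functional $\Phi$,
\begin{align}
 \dim_\Phi E&=\inf_p\ \sup_{x\in E}\Phi(a^p(x))\label{eq:variational}\\
 &=n-\inf_{B\in\mathcal C(E)}\dim_{\Phi^*}B
 =\sup_{G\subset\R^n\ \mathrm{compact}}
   \{\dimH(E\times G)-\dim_{\Phi^*}G\},\label{eq:duality}
\end{align}
where $p$ ranges over the weights whose profile is bounded at each
point of $E$. Furthermore,
\begin{align}
 \dim^{\mathrm P}_\theta E&=n-\inf_{B\in\mathcal C(E)}\udim_{1-\theta}B
 &&(0\le\theta\le1),\label{eq:Q1}\\
 \dim^{\mathrm{AP}}_\eta E&=\mdim_\eta E&&(0<\eta\le1).\label{eq:Q2}
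\end{align}
\end{maintheorem}

Identities \eqref{eq:Q1} and \eqref{eq:Q2} answer Questions~6.7
and~6.8 of~\cite{Liu}. They were proved there for digit sets and for
homogeneous sets, respectively. The endpoint cases of \eqref{eq:Q1}
are due to Keleti and M\'ath\'e~\cite{KM}. For Hausdorff and packing
dimension, formulas like \eqref{eq:variational} are
classical~\cite{Cutler}; the point-to-set principle is an algorithmic
counterpart~\cite{Lutz}.

\subsection*{Limits of interpolation}
One might hope to compute $\dimH(E\times F)$ by optimizing the
arguments behind \eqref{eq:classical} and \eqref{eq:liu}, or to use
countably many dimensions as Bockstein's theory does. Neither is
possible.

\begin{maintheorem}\label{thm:D}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are compact sets $E,F\subset[0,1]$ with
$\dimH(E\times F)=1/2$ such that every product measure on $E\times F$
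is carried by a set of Hausdorff dimension $0$, and
$\dim_\Phi E+\dim_{\Phi^*}F\ge1$ for every scale functional $\Phi$.
\item Let $D_1,D_2,\ldots$ be real Borel functions on the hyperspace
of compact subsets of $\R$, each translation invariant and finitely
stable. There are compact sets $E,F\subset[0,1]$ with $D_iE=D_iF$ for
all $i$, but $\dimH(E\times E)=0$ and $\dimH(E\times F)\ge1$.
\end{enumerate}
\end{maintheorem}

Section~\ref{sec:basic} collects elementary facts about profiles.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:random} and the
variational principle in Section~\ref{sec:variational}. In
Section~\ref{sec:complements} we construct additive complements and
finish the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.
Section~\ref{sec:examples} contains the examples for
Theorem~\ref{thm:D}.

\section{Basic properties}\label{sec:basic}

In $\R^n$, a cube of $\D_{j-1}$ has $M_j=2^{n(2j-1)}$ \emph{children}
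in $\D_j$. Put $H_j=\sum_{h=1}^{M_j}1/h$, so that $H_j=O(j)$. For
sequences with values in $(-\infty,\infty]$, write $a\preceq b$ if,
for every $\eps>0$, we have $a_j\le b_j+\eps$ for all large $j$.

For bounded sequences, \eqref{eq:functional} shows that $a\preceq b$
implies $\Phi(a)\le\Phi(b)$, that $\Phi(a+c)=\Phi(a)+c$ for constants
$c$, and that
\begin{equation}\label{eq:dual-pair}
 \liminf_j(a_j+b_j)\le\Phi(a)+\Phi^*(b)\le\limsup_j(a_j+b_j).
\end{equation}
We use without comment that analytic sets are universally measurable.

\subsection{Comparison of profiles}

\begin{lemma}\label{lem:compare}
Let $\mu$ be a measure and $p$ a weight. For $\mu$-almost every $x$,
we have $\mu(Q_j(x))\ge j^{-2}p(Q_j(x))$ for all large $j$, and hence
$a^\mu(x)\preceq a^p(x)$.
\end{lemma}

\begin{proof}
The cubes $Q\in\D_j$ with $\mu(Q)<j^{-2}p(Q)$ have total mass at most
$j^{-2}$. Apply the Borel--Cantelli lemma.
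\end{proof}

\begin{lemma}\label{lem:regular}
Let $\mu$ be a measure on $\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\mu$-almost every $x$, the sequence $a=a^\mu(x)$ is
bounded, $a_{j+1}-a_j\to0$, and
\[
 \sup_{r_{j+1}\le r\le r_j}
 \Bigl|\frac{\log\mu(B(x,r))}{\log r}-a_j\Bigr|\longrightarrow0.
\]
\item If $\mu_A$ is the normalized restriction of $\mu$ to a Borel set
$A$ of positive measure, then $a_j^{\mu_A}(x)-a_j^\mu(x)\to0$ for
$\mu$-almost every $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in\D_j$, let $Q^0\in\D_0$ and $\widehat Q\in\D_{j-1}$ be the
cubes containing $Q$, and let $3Q$ be the union of $Q$ and its
neighbours. Apply Lemma~\ref{lem:compare} to the three weights
\[
 \mu(Q^0)r_j^n,\qquad \mu(\widehat Q)/M_j,\qquad 3^{-n}\mu(3Q).
\]
The first shows that $a$ is bounded. The second gives
$0\le j^2a_j-(j-1)^2a_{j-1}\le O(j)$, so $a_j-a_{j-1}\to0$. The third
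gives $\mu(3Q_j(x))\le3^nj^2\mu(Q_j(x))$ for large $j$. Since
$Q_{j+2}(x)\subset B(x,r)\subset3Q_j(x)$ for large $j$ and
$r_{j+1}\le r\le r_j$, this proves (i). For (ii), use
$\mu_A\le\mu/\mu(A)$ and apply Lemma~\ref{lem:compare} to the measure
$\mu_A$ and the weight $\mu$.
\end{proof}

For every measure $\mu$ and every analytic set $E$, we obtain
\begin{equation}\label{eq:ae}
 \Phi(a^\mu(x))\le\dim_\Phi E\qquad\text{for $\mu$-almost every }x\in E.
\end{equation}
Otherwise $\Phi(a^\mu)>\dim_\Phi E+\eps$ on some compact $A\subset E$
of positive measure, and $\mu_A$ contradicts
Definition~\ref{def:spectrum}. In particular, $\dim_\Phi$ is countably
stable.

\begin{proposition}\label{prop:upper}
For analytic sets $E,F$ and every scale functional $\Phi$,
\[
 \dimH(E\times F)\le\dim_\Phi E+\dim_{\Phi^*}F.
\]
\end{proposition}

\begin{proof}
By Frostman's lemma and the mass distribution
principle~\cite{Mattila}, $\dim_{\liminf}=\dimH$ on analytic sets.
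Let $\lambda$ be a measure with compact support in $E\times F$ and
marginals $\mu,\nu$. Apply Lemma~\ref{lem:compare} with the weight
$\mu\times\nu$. By \eqref{eq:dual-pair}, for $\lambda$-almost every
$(x,y)$,
\[
 \liminf_ja^\lambda_j(x,y)\le\liminf_j\bigl(a^\mu_j(x)+a^\nu_j(y)\bigr)
 \le\Phi(a^\mu(x))+\Phi^*(a^\nu(y)).
\]
Now use \eqref{eq:ae}.
\end{proof}

\subsection{Window functionals}\label{sec:windows}
For a bounded set $A$ and $0<\eta\le1$, the dimension $\udim_\eta A$
is the infimum of the $t\ge0$ for which
\[
 \inf\Bigl\{\sum_k(\diam V_k)^t:A\subset\bigcup_kV_k,\
 R^{1/\eta}\le\diam V_k\le R\Bigr\}\longrightarrow0
 \qquad(R\downarrow0).
\]
Its modification $\mdim_\eta E$ is the infimum of
$\sup_k\udim_\eta A_k$ over decompositions $E=\bigcup_kA_k$ into
countably many bounded sets. At $\eta=0$ both are defined to be
$\dimH$.

Let $W_\eta(i)=\{j\in\N:i^2\le j^2\le i^2/\eta\}$. Put
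$\Phi_1=\limsup$ and, for $0\le\theta<1$,
\[
 \Phi_\theta(a)=\liminf_{i\to\infty}\max_{j\in W_{1-\theta}(i)}a_j,
 \qquad\text{so that}\qquad
 \Phi_\theta^*(a)=\limsup_{i\to\infty}\min_{j\in W_{1-\theta}(i)}a_j.
\]
If $r_{i+1}\le R\le r_i$, the indices $j$ for which $[r_{j+1},r_j]$
meets $[R^{1/\eta},R]$ form an interval whose endpoints are within a
bounded distance of those of $W_\eta(i)$. Write
$b(r)=\log\mu(B(x,r))/\log r$ and $\eta=1-\theta$.
Lemma~\ref{lem:regular}(i) therefore gives, for $\mu$-almost every $x$,
\[
 \Phi_\theta(a^\mu(x))=\liminf_{R\downarrow0}\sup_{R^{1/\eta}\le r\le R}b(r),
 \qquad
 \Phi_\theta^*(a^\mu(x))=\limsup_{R\downarrow0}\inf_{R^{1/\eta}\le r\le R}b(r).
\]
Take the essential infimum of either quantity and then the supremum
over $\supp\mu\Subset E$. The first gives $\dim^{\mathrm P}_\theta E$,
by \cite[Theorem~3.2]{Liu}. The second gives
$\dim^{\mathrm{AP}}_\eta E$, by \cite[Theorem~4.3 and
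Definition~8.2]{Angelini}. Also $\dim_{\limsup}=\dimP$
by~\cite{Cutler}. Thus, on analytic sets,
\begin{equation}\label{eq:identify}
 \dim_{\Phi_\theta}=\dim^{\mathrm P}_\theta\quad(0\le\theta\le1),
 \qquad
 \dim_{\Phi^*_{1-\eta}}=\dim^{\mathrm{AP}}_\eta\quad(0<\eta\le1).
\end{equation}

\subsection{Coding}
Let $\Omega$ be the Polish space of nested sequences $(Q_j)_{j\ge0}$
with $Q_j\in\D_j$. The coding map $\iota(x)=(Q_j(x))_{j\ge0}$ is a
Borel injection with a continuous left inverse. Call a nonempty set
$K$ \emph{cube-compact} if it lies in one cube of $\D_0$ and
$\iota(K)$ is compact. Then $K$ is compact, and every sequence in
$\Omega$ whose cubes all meet $K$ is the code of a point of $K$. By
inner regularity in $\Omega$, every measurable set of positive
$\mu$-measure contains a cube-compact set of positive $\mu$-measure.

\section{Random profiles and Hausdorff products}\label{sec:random}

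We prove Theorem~\ref{thm:B} in a form that applies to every analytic
subset of a product space.

\begin{theorem}\label{thm:split}
Let $\Gamma\subset\R^m\times\R^n$ be analytic and let $\Phi$ be a
scale functional. Almost surely,
\[
 \dim_\Phi\Gamma=\sup_{(x,y)\in\Gamma}\Phi\bigl(w(x)+w'(y)\bigr).
\]
\end{theorem}

\subsection{A first-moment bound and a sampling lemma}

\begin{lemma}\label{lem:first-moment}
Let $p$ be a nonrandom weight on $\R^{m+n}$. Almost surely,
\[
 w(x)+w'(y)\preceq a^p(x,y)\qquad\text{for all }(x,y)\in\R^m\times\R^n.
\]
In particular, almost surely all the sequences $w(x)$ and $w'(y)$ are
bounded.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and a cube of $\D_0$ in $\R^{m+n}$. Let $j\ge2$ and
$\beta=1-1/j$. For a subcube $P\times Q\in\D_j$ and
$(x,y)\in P\times Q$, the variable
\[
 Y_{P\times Q}=\prod_{i=1}^jU_{Q_i(x)}U'_{Q_i(y)}
\]
does not depend on the choice of $(x,y)$. It is a product of $2j$
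independent uniform variables, so $\mathbb EY_{P\times Q}^{-\beta}=j^{2j}$.
By Markov's inequality,
\[
 \PP\bigl(Y_{P\times Q}\le2^{-\eps j^2}p(P\times Q)\bigr)
 \le j^{2j}2^{-\eps j(j-1)}p(P\times Q)^\beta.
\]
There are $2^{(m+n)j^2}$ subcubes, so H\"older's inequality gives
$\sum p(P\times Q)^\beta\le2^{(m+n)j}$. The probabilities are
therefore summable over all subcubes and all $j$. The Borel--Cantelli
lemma, applied for each rational $\eps$ and each cube of $\D_0$,
proves the first assertion. For the second, take $p$ to be a Gaussian
measure and use $w,w'\ge0$.
\end{proof}

\begin{lemma}\label{lem:race}
Let $\lambda$ be a measure carried by a cube-compact set
$K\subset\R^{m+n}$. There is a measurable function $(x,y)$ of
$(U,U')$, with values in $K$ and distribution $\lambda$, such that
almost surely
\[
 a^\lambda(x,y)\preceq w(x)+w'(y).
\]
\end{lemma}

\begin{proof}
The variables $X_P=-\ln(1-U_P)$ and $X'_Q=-\ln(1-U'_Q)$ are
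independent standard exponentials, and $U_P\le X_P$, $U'_Q\le X'_Q$.
We use the following elementary fact. If $(\alpha_k)$ is a finite
probability vector and the $X_k$ are independent standard
exponentials, then $\min_kX_k/\alpha_k$ is a standard exponential, and
the minimum is attained at $k$ with probability $\alpha_k$.

Let $P_0\times Q_0\in\D_0$ contain $K$. Suppose that
$P_{j-1}\times Q_{j-1}\in\D_{j-1}$ has been chosen and has positive
mass. Let $P_j$ be the child of $P_{j-1}$ attaining the minimum
\[
 T_j=\min_P\ X_P\,
 \frac{\lambda(P_{j-1}\times Q_{j-1})}{\lambda(P\times Q_{j-1})}.
\]
Then let $Q_j$ be the child of $Q_{j-1}$ attaining the minimum
\[
 T'_j=\min_Q\ X'_Q\,
 \frac{\lambda(P_j\times Q_{j-1})}{\lambda(P_j\times Q)}.
\]
Children giving a zero denominator are omitted. Each choice uses one
level of one of the two families, and that level is independent of
everything used before. Hence $T_j$ and $T'_j$ are standard
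exponentials, and by induction
\[
 \PP(P_j=P,\ Q_j=Q)=\lambda(P\times Q)\qquad(P\times Q\in\D_j).
\]
The chosen cubes all meet $K$, so they form the code of a point
$(x,y)\in K$. This point has distribution $\lambda$.

The ratios of masses telescope, giving
\[
 \prod_{i=1}^jU_{P_i}U'_{Q_i}\le\prod_{i=1}^jX_{P_i}X'_{Q_i}
 =\lambda(P_j\times Q_j)\prod_{i=1}^jT_iT'_i.
\]
By the Borel--Cantelli lemma, almost surely $T_i,T'_i\le i$ for all
large $i$. The last product is then at most $2^{O(j\log j)}$. Take
logarithms and divide by $\log r_j=-j^2$.
\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $s<\dim_\Phi\Gamma$. By Lemma~\ref{lem:regular}(ii), there is a
measure $\lambda$ carried by a cube-compact subset of $\Gamma$ with
$\Phi(a^\lambda)>s$ almost everywhere. Almost surely, the point given
by Lemma~\ref{lem:race} satisfies
\[
 \Phi(w(x)+w'(y))\ge\Phi(a^\lambda(x,y))>s.
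\]

Now let $s>\dim_\Phi\Gamma$, and write $\omega=(U,U')$. The set
\[
 \mathcal S=\{(\omega,x,y):(x,y)\in\Gamma,\
 w(x)+w'(y)\in\ell^\infty,\ \Phi(w(x)+w'(y))>s\}
\]
is analytic, and so is its projection $\mathcal A$ to the space of
$\omega$. By the Jankov--von Neumann
theorem~\cite[Theorem~18.1]{Kechris}, there is a universally
measurable map $z:\mathcal A\to\Gamma$ whose graph lies in
$\mathcal S$.

Suppose that $\PP(\mathcal A)>0$, and let $\lambda$ be the
distribution of $z$ conditioned on $\mathcal A$. This is a nonrandom
measure carried by $\Gamma$, so Lemma~\ref{lem:first-moment} applies
with $p=\lambda$. Its conclusion holds at all points simultaneously,
and in particular at $z(\omega)$. Thus $\Phi(a^\lambda(z(\omega)))>s$
for almost every $\omega\in\mathcal A$. In other words,
$\Phi(a^\lambda)>s$ holds $\lambda$-almost everywhere, contrary to
\eqref{eq:ae}. Hence $\PP(\mathcal A)=0$.

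Let $s$ tend to $\dim_\Phi\Gamma$ from each side along a sequence.
\end{proof}

Taking $\Gamma=E\times F$ proves Theorem~\ref{thm:B}. By the law of
large numbers, $w'_j(0)\to0$ almost surely. The case
$\Gamma=E\times\{0\}$ therefore gives
\begin{equation}\label{eq:one-factor}
 \dim_\Phi E=\sup_{x\in E}\Phi(w(x))\qquad\text{almost surely}.
\end{equation}
We next fix the variables on one factor and regard that factor as a
scale functional.

\begin{corollary}\label{cor:functional}
For every cube-compact set $G$ there is a random scale functional
$\Psi_G$ such that, for each analytic set $E$ in any Euclidean space,
\[
 \dimH(E\times G)=\dim_{\Psi_G}E+\dimH G\qquad\text{almost surely}.
\]
\end{corollary}

\begin{proof}
Using the variables $U'$ on the ambient space of $G$, define
\[
 \Psi_G(a)=\sup_{y\in G}\ \liminf_j\,(a_j+w'_j(y))-\dimH G.
\]
By \eqref{eq:one-factor}, almost surely $\Psi_G(0)=0$. On this event
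$\Psi_G$ is finite on $\ell^\infty$ and satisfies
\eqref{eq:functional}. For fixed $N$, the functions
$y\mapsto\min_{N\le j\le J}(a_j+w'_j(y))$ are continuous on the
compact space $\iota(G)$ and decrease with $J$. Hence
\[
 \Psi_G(a)+\dimH G
 =\sup_N\ \inf_{J\ge N}\ \max_{y\in G}\ \min_{N\le j\le J}(a_j+w'_j(y)).
\]
The maximum is over finitely many cubes of $\D_J$, so $\Psi_G$ is
Borel. Thus it is a scale functional.

By Theorem~\ref{thm:B} and Fubini's theorem, almost every $U'$ has the
property that
\[
 \dimH(E\times G)=\sup_{x\in E}\Psi_G(w(x))+\dimH G
 \qquad\text{for almost every }U.
\]
Fix such a $U'$ and apply \eqref{eq:one-factor} to the functional
$\Psi_G$, which does not depend on $U$.
\end{proof}

\section{The variational principle}\label{sec:variational}

\subsection{Measures and weights}
We use a version of the dimension game of Das, Fishman, Simmons and
Urba\'nski~\cite{DFSU}. The treatment of analytic sets by unfolding,
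and the ranking of the second player's replies, follow ideas of Crone,
Fishman and Jackson~\cite{CFJ}. Martin's theorem states that in an
infinite two-player game of perfect information with a Borel winning
condition, one player has a winning
strategy~\cite[Theorem~20.5]{Kechris}.

\begin{theorem}\label{thm:variational}
Identity \eqref{eq:variational} holds for every analytic
$E\subset\R^n$ and every scale functional $\Phi$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:compare} shows that $\dim_\Phi E$ is at most the
infimum. Conversely, fix $s>\dim_\Phi E$. We construct a weight $p$
such that $a^p(x)$ is bounded and $\Phi(a^p(x))\le s$ for all
$x\in E$. We may assume that $E$ lies in one cube $Q_0\in\D_0$, since
the weights for different cubes can be added with positive
coefficients of sum one. Choose a Borel set
$Z\subset\Omega\times\{0,1\}^\N$ whose projection is $\iota(E)$.

In round $j\ge1$, Alice plays a bit $e_j$ and a nonempty set $A_j$ of
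children of $Q_{j-1}$. Bob replies with a cube $Q_j\in A_j$. Put
\[
 b_j=j^{-2}\sum_{i\le j}\log\#A_i\in[0,n].
\]
Alice wins if $((Q_j),(e_j))\in Z$ and $\Phi(b)>s$. This condition is
Borel.

Suppose that Alice has a winning strategy, and let Bob reply uniformly
at random. The play codes a random point $x\in E$; let $\mu$ be its
distribution. Since $Q_j$ determines the first $j$ rounds,
$\mu(Q_j)=\prod_{i\le j}(\#A_i)^{-1}$. Thus $a^\mu(x)=b$ and
$\Phi(a^\mu(x))>s$ almost surely, contrary to \eqref{eq:ae}.

Hence Bob has a winning strategy, which we fix. Given a position
before round $j$ and a bit $e_j$, define sets $A^h$ of $h$ children by
downward induction. Let $A^{M_j}$ contain all children, and obtain
$A^{h-1}$ by deleting from $A^h$ Bob's reply to $(e_j,A^h)$. Every
child is then the reply to $(e_j,A^h)$ for exactly one $h$.

Let Alice choose each $e_j$ uniformly and play $A^h$ with probability
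$1/(hH_j)$, making all these choices independently. For $Q\in\D_j$,
let $p(Q)$ be the probability that $Q_j=Q$. This defines a weight.

Given $x\in E$, choose $(e_j)$ with $(\iota(x),(e_j))\in Z$. Choose
$h_1,h_2,\ldots$ successively so that Bob's reply to $(e_j,A^{h_j})$
is $Q_j(x)$. Bob wins this play, so $\Phi(b)\le s$. On the other hand,
\[
 p(Q_j(x))\ge\prod_{i\le j}\frac1{2h_iH_i}
 \ge2^{-j^2b_j-O(j\log(j+1))}.
\]
Thus $a^p(x)$ is bounded and $a^p(x)\preceq b$, which gives
$\Phi(a^p(x))\le s$.
\end{proof}

By \eqref{eq:ae} and \eqref{eq:identify}, the scale functional
$\sup_{\theta<1}\Phi_\theta$ defines the dimension
$\lim_{\theta\uparrow1}\dim^{\mathrm P}_\theta$.
Definition~\ref{def:spectrum} and Theorem~\ref{thm:variational}
therefore describe this limit directly, as asked at the end
of~\cite{Liu}.

\subsection{Intermediate dimensions}

\begin{lemma}\label{lem:window}
Let $A\subset\R^n$ be bounded, let $p$ be a weight, and let
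$0<\eta\le1$ and $s\ge0$. Suppose that, for some $N$,
\[
 \min_{j\in W_\eta(i)}a^p_j(x)\le s\qquad(x\in A,\ i\ge N).
\]
Then $\udim_\eta A\le s$.
\end{lemma}

\begin{proof}
For small $R$, let $i$ be least with $\sqrt n\,r_i\le R$, so that
$R\le2^{O(i)}r_i$. The cubes $Q\in\D_j$ with $j\in W_\eta(i)$ and
$p(Q)\ge r_j^s$ cover $A$, and there are at most $r_j^{-s}$ of them
for each $j$. Enlarge each to a set of diameter
$\max\{\sqrt n\,r_j,R^{1/\eta}\}\in[R^{1/\eta},R]$. This diameter is
at most $2^{O(i)}r_j$, because $r_j\ge r_i^{1/\eta}$. For $t>s$, the
sum of the $t$th powers of the diameters is at most
$2^{O(i)}\sum_{j\ge i}r_j^{t-s}$, which tends to $0$.
\end{proof}

\begin{corollary}\label{cor:angelini}
For analytic $E\subset\R^n$ and $0<\eta\le1$,
\[
 \dim^{\mathrm{AP}}_\eta E=\dim_{\Phi^*_{1-\eta}}E=\mdim_\eta E.
\]
\end{corollary}

\begin{proof}
The first equality is in \eqref{eq:identify}. Write
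$\Psi=\Phi^*_{1-\eta}$. If $s>\dim_\Psi E$,
Theorem~\ref{thm:variational} gives a weight with $\Psi(a^p(x))<s$ for
all $x\in E$. Then $E$ is a countable union of bounded sets satisfying
the hypothesis of Lemma~\ref{lem:window}, so $\mdim_\eta E\le s$.

Conversely, let $A$ be bounded with $\udim_\eta A<s$. For each large
$i$, choose a cover of $A$ by sets $V$ with
$r_i^{1/\eta}\le\diam V\le r_i$ and $\sum(\diam V)^s\le1$. The index
$j$ defined by $r_{j+1}<\diam V\le r_j$ lies in $W_\eta(i)$. Mark the
at most $2^n$ cubes of $\D_j$ that meet $V$. Only the covers with
$i\le j$ mark cubes of $\D_j$, so at most $2^njr_{j+1}^{-s}$ such
cubes are marked. Let $p$ be uniform on the marked cubes of each
level, and zero on unmarked cubes. Then
\[
 \limsup_i\min_{j\in W_\eta(i)}a^p_j(x)\le s\qquad(x\in A).
\]
By Lemma~\ref{lem:compare}, for any measure $\mu$ we have
$\Psi(a^\mu(x))\le s$ for all $x\in A$ outside a $\mu$-null set. If
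$\mdim_\eta E<s$, then $E$ is a countable union of such sets $A$, and
so $\dim_\Psi E\le s$.
\end{proof}

\section{Additive complements and completeness}\label{sec:complements}

\subsection{Complements with reflected profiles}
The next construction combines two known devices. One is the labelling
of cubes by approximate branching numbers in \cite[Lemma~4.5]{Liu},
from which we also take the scales $r_j$. The other is Ruzsa's random
proof of Lorentz's covering theorem, as used in~\cite{KM}. We choose
one set of digits that complements all cubes with a given label at
once.

\begin{lemma}\label{lem:complement}
Let $\mu$ be a measure, and let $K\subset[0,1)^n$ be cube-compact with
$\mu(K)>0$. There are a compact set $B\subset\R^n$, a weight $p$, and
numbers $\eps_j\to0$ such that $[0,1]^n\subset K+B$ and
\begin{equation}\label{eq:reflected}
 \forall y\in B\ \ \exists x\in K\ \ \forall j\ge1:\qquad
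 a^\mu_j(x)+a^p_j(y)\le n+\eps_j.
\end{equation}
\end{lemma}

\begin{proof}
Implicit constants depend only on $n$ and $\mu(K)$.

\emph{Branches and labels.}
Write $\sigma(Q)=\mu(Q\cap K)$. Every $Q\in\D_{j-1}$ with
$\sigma(Q)>0$ has a nonempty family $A(Q)$ of children such that
\[
 \sigma(Q')\ge\frac{\sigma(Q)}{H_j\,\#A(Q)}\qquad(Q'\in A(Q)).
\]
Otherwise the $h$th heaviest child would have mass less than
$\sigma(Q)/(hH_j)$ for every $h$, and the masses would not sum to
$\sigma(Q)$. Put
$l(Q)=\lfloor\log\#A(Q)\rfloor\in\{0,\ldots,n(2j-1)\}$.

A \emph{branch} is a sequence with $Q_0=[0,1)^n$ and
$Q_j\in A(Q_{j-1})$ for $j\ge1$. Its labels are $l_j=l(Q_{j-1})$. The
set $\mathcal L$ of label sequences of branches is compact. Each
branch is the code of a point $x\in K$, and
$\mu(Q_j)\ge\mu(K)\prod_{i\le j}(2^{l_i+1}H_i)^{-1}$. Thus
\begin{equation}\label{eq:branch}
 j^2a^\mu_j(x)\le l_1+\cdots+l_j+O(j\log(j+1)).
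\end{equation}

\emph{Complementary digits.}
Let $L_j=r_{j-1}/r_j$. Identify a child of $Q\in\D_{j-1}$ with the
digit $u\in\{0,\ldots,L_j-1\}^n$ for which its lower corner is that of
$Q$ plus $r_ju$. Given $0\le l\le n(2j-1)$, choose $nj^2M_j2^{-l}$
independent uniform elements of the group $(\Z/L_j\Z)^n$, which has
order $M_j$. For a cube $Q\in\D_{j-1}$ with $l(Q)=l$ and a group
element $z$, the probability that none of them lies in $z-A(Q)$ is at
most $e^{-nj^2}$. There are at most $2^{nj^2}$ pairs $(Q,z)$, so some
choice meets all these sets.

Fix such a choice, and let $T_{j,l}$ consist of the integer vectors in
$(-L_j,L_j)^n$ congruent to a chosen element. Then
\begin{equation}\label{eq:digits}
 \#T_{j,l}\le2^nnj^2M_j2^{-l},\qquad
 \{0,\ldots,L_j-1\}^n\subset A(Q)+T_{j,l(Q)},
\end{equation}
where the sum is now taken in $\Z^n$. Define the compact set
\[
 B=\Bigl\{\sum_{j\ge1}r_jv_j:\ (l_j)\in\mathcal L,\
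 v_j\in T_{j,l_j}\text{ for all }j\Bigr\}.
\]
Any $z\in[0,1]^n$ can be written as $\sum_jr_jz_j$ with
$z_j\in\{0,\ldots,L_j-1\}^n$. By \eqref{eq:digits}, we can
successively write $z_j=u_j+v_j$ with $u_j\in A(Q_{j-1})$ and
$v_j\in T_{j,l(Q_{j-1})}$, letting $Q_j$ be the child with digit
$u_j$. This produces a branch, which codes the point
$\sum_jr_ju_j\in K$. Hence $z\in K+B$.

\emph{The weight.}
For a string of labels $\mathbf l=(l_1,\ldots,l_j)$, let
$\mathcal U(\mathbf l)$ be the family of cubes of $\D_j$ meeting
$\sum_{i\le j}r_iT_{i,l_i}+[-r_j,r_j]^n$. By \eqref{eq:digits},
\[
 \log\#\mathcal U(\mathbf l)\le nj^2-(l_1+\cdots+l_j)+O(j\log(j+1)).
\]
There are at most $2^{O(j\log(j+1))}$ strings of length $j$. Define
$p$ on $\D_j$ as the average, over these strings, of the uniform
distributions on $\mathcal U(\mathbf l)$.

Let $y\in B$ arise from $(l_i)\in\mathcal L$. Since
$\sum_{i>j}r_i(L_i-1)=r_j$, we have
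$Q_j(y)\in\mathcal U(l_1,\ldots,l_j)$. Therefore
\[
 j^2a^p_j(y)\le nj^2-(l_1+\cdots+l_j)+O(j\log(j+1)).
\]
Adding \eqref{eq:branch} for a branch with labels $(l_i)$ proves
\eqref{eq:reflected}.
\end{proof}

\subsection{Testing sets and the complete invariant}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Identities \eqref{eq:variational} and \eqref{eq:Q2} were proved in
Section~\ref{sec:variational}. If $B\in\mathcal C(E)$, then
$\dimH(E\times B)\ge n$, since addition is Lipschitz. With
Proposition~\ref{prop:upper}, this gives
\[
 n-\inf_{B\in\mathcal C(E)}\dim_{\Phi^*}B
 \le\sup_G\{\dimH(E\times G)-\dim_{\Phi^*}G\}\le\dim_\Phi E.
\]

Let $s<\dim_\Phi E$. Choose a measure $\mu$ and a cube-compact
$K\subset E$ with $\mu(K)>0$ such that $a^\mu(x)$ is bounded and
$\Phi(a^\mu(x))>s$ for \emph{every} $x\in K$. After an integer
translation, $K\subset[0,1)^n$. Take $B\in\mathcal C(E)$ and $p$ from
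Lemma~\ref{lem:complement}. For each $y\in B$, the profile $a^p(y)$ is
bounded, and \eqref{eq:reflected} gives $x\in K$ with
\[
 \Phi^*(a^p(y))\le\Phi^*(n-a^\mu(x))=n-\Phi(a^\mu(x))<n-s.
\]
Lemma~\ref{lem:compare} yields $\dim_{\Phi^*}B\le n-s$. This proves
\eqref{eq:duality}.

At $\theta=1$, \eqref{eq:Q1} is the case $\Phi=\limsup$ of
\eqref{eq:duality}. Let $\theta<1$ and $\eta=1-\theta$. By
\eqref{eq:identify} and Corollary~\ref{cor:angelini}, the case
$\Phi=\Phi_\theta$ gives
\[
 \dim^{\mathrm P}_\theta E=n-\inf_{B\in\mathcal C(E)}\mdim_\eta B
 \ge n-\inf_{B\in\mathcal C(E)}\udim_\eta B.
\]
For the reverse inequality, let $s<\dim^{\mathrm P}_\theta E$. Choose
$K$ above so that, for a single $N$, we have
$\max_{j\in W_\eta(i)}a^\mu_j(x)>s$ for all $x\in K$ and $i\ge N$.
Given $\eps>0$, \eqref{eq:reflected} then gives
$\min_{j\in W_\eta(i)}a^p_j(y)\le n-s+\eps$ for all large $i$,
uniformly in $y\in B$. By Lemma~\ref{lem:window},
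$\udim_\eta B\le n-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\delta$ denote the right side of \eqref{eq:isometry}.

Fix $\Phi$ and $s<\dim_\Phi E$. Theorem~\ref{thm:C} gives a compact
$B\subset\R^m$ with $\dimH(E\times B)\ge m$ and
$\dim_{\Phi^*}B\le m-s$. By Proposition~\ref{prop:upper},
\[
 \dimH(E\times B)-\dimH(F\times B)\ge s-\dim_\Phi F.
\]
Hence the supremum over compact $G\subset\R^m$ is at least $\delta$.

Conversely, let $G$ be analytic and let $s<\dimH(E\times G)$. Choose a
measure $\lambda$ with compact support in $E\times G$ such that
$\liminf_ja^\lambda_j>s$ almost everywhere. Its second marginal gives
positive mass to some cube-compact $G'\subset G$, and \eqref{eq:ae}
gives $\dimH(E\times G')\ge s$. Choose a realization $\Psi$ of
$\Psi_{G'}$ for which Corollary~\ref{cor:functional} holds for both
$E$ and $F$. Then
\[
 s-\dimH(F\times G)\le\dimH(E\times G')-\dimH(F\times G')
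 =\dim_\Psi E-\dim_\Psi F\le\delta.
\]
This proves \eqref{eq:isometry} for both ranges of $G$. Applying it in
both orders gives the stated equivalence.

Finally, suppose that $E,E'$ have the same full spectrum, and likewise
$F,F'$. For every compact $G$, two applications of
\eqref{eq:isometry} in both orders, with analytic testing sets, give
\[
 \dimH(E\times F\times G)=\dimH(E'\times F\times G)
 =\dimH(E'\times F'\times G).
\]
Thus $E\times F$ and $E'\times F'$ have the same full spectrum.
\end{proof}

\section{Examples and further questions}\label{sec:examples}

\subsection{Product measures and dual pairs}
In the following sets, the early digits of a point decide which of its
later digits are free. A pair of points has complementary free digits
only if the deciding digits agree. The product counts the shared
digits once, whereas a dual pair of dimensions counts them twice.

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(i)}]
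\emph{Construction.}
Put $N_0=0$, $N_l=(l+1)!$, and $I_l=\{N_{l-1}+1,\ldots,N_l\}$ for
$l\ge1$. Let $D$ be the set of even integers lying in some $I_l$ with
$l$ odd. For even $l$, choose $(k_l,e_l)\in D\times\{0,1\}$ with
$k_l\le N_{l-1}$, in such a way that every pair occurs infinitely
often. For $u\in\{0,1\}^D$, put
\[
 S(u)=\bigcup_{l\text{ even},\ u_{k_l}=e_l}I_l,\qquad
 S'(u)=\bigcup_{l\text{ even},\ u_{k_l}\ne e_l}I_l.
\]
Let $E$ consist of the numbers $\sum_kx_k2^{-k}$ for which
$x\in\{0,1\}^\N$ vanishes outside $D\cup S(x|_D)$. Define $F$ in the
same way with $S'$. Both sets are compact. All these sequences contain
infinitely many zeros, so we may identify them with the corresponding
numbers, and dyadic intervals with prefixes. Put
\[
 \Delta_u=\{(x,y)\in E\times F:x|_D=y|_D=u\},\qquad
 \Delta=\bigcup_u\Delta_u.
\]

\emph{Covering estimates.}
If $(x,y)\in(E\times F)\setminus\Delta$, choose $k\in D$ with
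$x_k\ne y_k$. Whenever $(k_l,e_l)=(k,y_k)$, both $x$ and $y$ vanish on
$I_l$, and this happens for infinitely many $l$. The pairs vanishing
on $I_l$ are covered by $4^{N_{l-1}}$ squares of side $2^{-N_l}$.
Since $N_{l-1}/N_l\to0$, it follows that
$\dimH((E\times F)\setminus\Delta)=0$.

For odd $l$, the set $\Delta$ is covered by $4^{N_{l-1}}2^{N_l/2}$
squares of side $2^{-N_l}$, and each $\Delta_u$ by $4^{N_{l-1}}$ such
squares. Hence $\dimH(E\times F)\le1/2$ and $\dimH\Delta_u=0$.

\emph{Product measures.}
Let $\mu'$ and $\nu'$ be measures on $E$ and $F$. Only countably many
$u$ satisfy $\nu'\{y:y|_D=u\}>0$. By Fubini's theorem, the union of
the other sets $\Delta_u$ is null for $\mu'\times\nu'$. Thus
$\mu'\times\nu'$ is carried by a set of Hausdorff dimension $0$.

\emph{Lower bounds.}
Define a measure $\lambda$ on $\Delta$ by choosing independently and
uniformly the digits of $u$, the digits of $x$ on $S(u)$, and those of
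$y$ on $S'(u)$. Let $\mu$ and $\nu$ be its marginals. Let $d_j$ count
the elements of $D$ up to $j^2$, and let $c_j$ count those of
$\bigcup_{l\text{ even}}I_l$. Then $2d_j+c_j=j^2+O(1)$. Since
$k_l\le N_{l-1}$, a prefix determines which of its positions are free.
Hence, for every $(x,y)\in\Delta$,
\[
 \lambda(Q_j(x,y))=2^{-d_j-c_j},\qquad
 \mu(Q_j(x))\,\nu(Q_j(y))=2^{-2d_j-c_j}.
\]
The first identity gives $\dimH(E\times F)\ge1/2$. The second gives
$a^\mu_j(x)+a^\nu_j(y)\to1$, so
$\Phi(a^\mu(x))+\Phi^*(a^\nu(y))=1$ by \eqref{eq:dual-pair}. Applying
\eqref{eq:ae} to $\mu$ and $\nu$ yields
$\dim_\Phi E+\dim_{\Phi^*}F\ge1$.
\end{proof}

\subsection{Countable families of dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(ii)}]
For $S\subset\N$, let
$E_S=\{\sum_{k\in S}x_k2^{-k}:x_k\in\{0,1\}\}$. The map
$S\mapsto E_S$ is continuous on $\{0,1\}^\N$. For $k\notin S$, we have
$E_{S\cup\{k\}}=E_S\cup(E_S+2^{-k})$. Each function $S\mapsto D_iE_S$
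is therefore Borel and invariant under finite changes of $S$. By the
topological zero--one law~\cite[Theorem~8.47]{Kechris}, all these
functions are constant on one comeagre set.

The sets of lower density zero are also comeagre, and complementation
is a homeomorphism. So there is a set $S$ of lower density zero with
$D_iE_S=D_iE_{\N\setminus S}$ for every $i$. Counting dyadic squares
gives $\dimH(E_S\times E_S)=0$. On the other hand,
$E_S+E_{\N\setminus S}=[0,1]$, so
$\dimH(E_S\times E_{\N\setminus S})\ge1$.
\end{proof}

\subsection{Further questions}
Liu classified the attainable packing spectra~\cite{Liu}, and the
attainable invariants in Bockstein's theory are also
known~\cite{Dranishnikov}. We do not have a corresponding description
here.

\begin{question}
Which functions of $\Phi$ are full spectra of compact subsets of
$\R^n$?
\end{question}

The proof of Theorem~\ref{thm:A} uses the bound on the number of
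children of a cube, both in the comparison with balls and in the
construction of testing sets.

\begin{question}
Is there a complete invariant of this kind for products of arbitrary
compact metric spaces?
\end{question}

\end{document}
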